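# Rainbow connection and vertex connectivity: a proof of the n/κ + C conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $C$ such that every $\kappa$-connected graph on $n$ vertices has rainbow connection number at most $n/\kappa+C$. This settles a conjecture of Li, Liu, Chandran, Mathew and Rajendraprasad. The bound is best possible up to the value of $C$.

## 1. Introduction

A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. A colouring is *rainbow connecting* if every two vertices are joined by a rainbow path. The *rainbow connection number* $\mathrm{rc}(G)$, introduced in [5], is the least number of colours in such a colouring.

Broersma asked how $\mathrm{rc}(G)$ depends on the vertex connectivity (see [6]). Li, Liu, Chandran, Mathew and Rajendraprasad [8] conjectured that every $\kappa$-connected graph on $n$ vertices satisfies $\mathrm{rc}(G)\le n/\kappa+C$ for a constant $C$. To our knowledge, the best previous results are the following.

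- For all $\kappa$, we have $\mathrm{rc}(G)\le(2+\varepsilon)n/\kappa+23/\varepsilon^2$ for every $\varepsilon\in(0,1)$ [8], and $\mathrm{rc}(G)\le 3n/(\kappa+1)+3$ [4].
- For $\kappa=2$, we have $\mathrm{rc}(G)\le\lceil n/2\rceil$ [6, 8].
- For $\kappa=3$, we have $\mathrm{rc}(G)\le 3(n+1)/5$ [9].
- The conjecture holds for chordal graphs and for graphs of girth at least $7$ [8]. Lo [10] treated maximal planar graphs, and graphs with $\kappa\in\{3,4\}$ and diameter $n/\kappa-O(1)$.

Thus even the leading coefficient was unknown for every $\kappa\ge3$. We prove the conjecture, with a constant independent of $\kappa$.

**Theorem.** *There is an absolute constant $C$ such that, for every $\kappa\ge1$, every $\kappa$-connected graph $G$ on $n$ vertices satisfies*
$$\mathrm{rc}(G)\le \frac n\kappa+C.$$

For sharpness, take layers of sizes $1,\kappa,\dots,\kappa,1$ and join consecutive layers completely. This gives arbitrarily large $\kappa$-connected graphs with $\mathrm{rc}(G)\ge\operatorname{diam}(G)=(n-2)/\kappa+1$ [6]. Our constant is very large, and we do not address the exact bound $\lceil n/\kappa\rceil$ suggested in [7].

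**Method.** One ingredient of our proof draws on an idea of Chakraborty, Fischer, Matsliah and Yuster [3]. To colour a graph of linear minimum degree, they give fresh colours to a connecting tree and let all remaining pieces share one bounded palette. This works because a path needs the shared palette only in the two pieces containing its ends, and each piece offers colour-disjoint alternative routes. We share a bounded palette in a similar way, deterministically and in sparse graphs (Lemma 4).

As in [4, 8], we grow a connected set and pay for its colours with vertices near it, at the rate of $\kappa$ vertices per colour. Section 4 shows that any two sets can be joined at this rate with bounded loss. Section 5 uses this to cross all separators of small diameter. Section 6 shows that an optimal set can then be completed with boundedly many ears. Colouring an ear with half as many colours as edges goes back to [2].

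The case $\kappa=1$ is trivial, and the case $\kappa=2$ is the bound of [6, 8] stated above. From now on $G=(V,E(G))$ is $\kappa$-connected with $\kappa\ge3$.

## 2. Preliminaries

Distances are taken in $G$ unless stated otherwise, and $|E|$ denotes the length of a path $E$. For a vertex set or subgraph $U$, let $B_t(U)$ be the set of vertices at distance at most $t$ from $U$, and let $N(U)=B_1(U)\setminus U$.

The *weight* of a vertex set $U$ is $\mu(U)=|U|/\kappa$. Every vertex separator and every closed neighbourhood of a vertex has weight at least $1$. Also, $G$ is $3$-edge-connected. Throughout,
$$r=13,\qquad \sigma=4r,\qquad c(\rho)=(2\rho+1)^3 .$$

A set $H\subseteq V$ is *connected* if $G[H]$ is connected. For such a set put
$$\mathrm{rc}(H)=\mathrm{rc}(G[H]),\qquad \Phi_t(H)=\mu(B_t(H))-\mathrm{rc}(H),\qquad \Phi=\Phi_r .$$

We also colour multigraphs. Contraction keeps parallel edges. Part (c) of the next lemma is a weak multigraph form of a theorem of Basavaraju, Chandran, Rajendraprasad and Ramaswamy [1].

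**Lemma 1.** *Let $K$ be a connected multigraph.*

*(a) Adding edges or identifying vertices does not increase $\mathrm{rc}(K)$. If $F$ is a connected subgraph, then $\mathrm{rc}(K)\le \mathrm{rc}(F)+\mathrm{rc}(K/F)$.*

*(b) If $\ell/2\le q\le\ell$, then colouring a cycle of length $\ell$ consecutively by $1,\dots,q,1,\dots,\ell-q$ is rainbow connecting.*

*(c) If $K$ is bridgeless and every vertex is within distance $\rho$ in $K$ of a vertex $o$, then $\mathrm{rc}(K)\le c(\rho)$.*

*Proof.* (a) The first statement holds because a rainbow walk contains a rainbow path. For the second, use disjoint palettes on $F$ and $K/F$. A path in $K/F$ visits the contracted vertex at most once.

(b) Two vertices split the cycle into the arc with edges $x+1,\dots,y$ and its complement. If $y-x\le q$, the first arc is rainbow. Otherwise the complement has the distinct colours $1,\dots,x$ and $y-q+1,\dots,\ell-q$.

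(c) Every edge $ov$ lies on a cycle of length at most $2\rho+1$. To see this, take a breadth-first tree containing $ov$ and another edge leaving the subtree of $v$.

In one *round*, choose a maximal family of cycles through $o$ that have length at most $2\rho+1$ and are disjoint apart from $o$. Colour each cycle $1,2,\dots$, starting at $o$. Their union is rainbow connected: for vertices in positions $i\le j$ of different cycles, go backwards from the first and forwards from the second. Contract this union into $o$.

Let $v$ be an original neighbour of $o$. By maximality, each round either absorbs $v$ or shortens the shortest cycle through $ov$. After $2\rho$ rounds all these neighbours are absorbed, at a cost of at most $(2\rho+1)^2$ colours. Now apply (a) and induction on $\rho$. ∎

The next lemma shows that a geodesic carries weight $1/2$ per step, with a bounded total error.

**Lemma 2.** *Let $Q\subseteq V$, and let $g:B_r(Q)\to\mathbb Z$ change by at most $1$ along edges. If $J\subseteq g(Q)$ consists of $m$ consecutive integers, then*
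$$\mu\big(B_r(Q)\cap g^{-1}(J)\big)\ge m/2-6 .$$

*Proof.* We may assume $J=\{1,\dots,m\}$ and $m\ge12$. Let $A_i=B_9(Q)\cap g^{-1}(i)$. Call a level $i\in J$ *narrow* if any two vertices of $A_i$ are at distance at most $8$, and *wide* otherwise.

If $i$ is narrow, then $A_i\subseteq B_8(Q)$, since $A_i$ meets $Q$. Hence $N(A_i)\subseteq A_{i-1}\cup A_{i+1}$, so this union is a separator. It follows that four consecutive narrow levels have weight at least $2$. Thus $h$ consecutive narrow levels have weight at least $(h-3)/2$.

If $i$ is wide, take two vertices of $A_i$ at distance at least $9$. Their balls of radius $4$ are disjoint and lie in $B_r(Q)$, within levels $i-4,\dots,i+4$. Each ball has weight at least $4$, because its four spheres are separators.

Put $i_0=-4$. As long as possible, let $i_k$ be the least wide level with $i_{k-1}+9\le i_k\le m-4$. The levels from $i_{k-1}+9$ to $i_k-5$ are narrow. So the levels from $i_{k-1}+5$ to $i_k+4$ have weight at least
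$$8+\tfrac12(i_k-i_{k-1}-16)=\tfrac12(i_k-i_{k-1}).$$
After the last $i_k$, the levels from $i_k+9$ to $m-4$ are narrow and contribute at least $(m-i_k-15)/2$. The total is at least $(m-11)/2$. ∎

## 3. Two ways to share a palette

### Absorbing a neighbourhood

**Lemma 3.** *Let $H$ be a connected set, let $t\ge1$ be an integer, and put $c_1=2c(2r)$.*

*(a) There is a connected set $H'\supseteq B_t(H)$ with $\Phi(H')\ge\Phi_t(H)-c(t+r)$.*

*(b) There is a connected set $H''\supseteq H$ with $2\Phi(H'')\ge\Phi(H)+\Phi_t(H)-c_1t$.*

*Proof.* We first find a connected set $H'\supseteq B_t(H)$ with
$$\mathrm{rc}(H')\le \mathrm{rc}(H)+c(t+r)+\tfrac12\mu\big(B_{t+r}(H)\setminus B_t(H)\big).\tag{1}$$

Let $K=G[B_{t+r}(H)]/H$. The components left after deleting the bridges of $K$ are the nodes of a tree $\mathcal T$, whose edges are the bridges. Root it at the node containing $H$. The nodes meeting $B_t(H)$ form a rooted subtree $\mathcal T'$, say with $b$ edges. Both ends of each of these $b$ bridges lie in $B_t(H)$, since $B_t(H)$ is connected.

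Let $H'$ be the union of the nodes of $\mathcal T'$, with $H$ restored. Contracting $H$ and the $b$ bridges in $G[H']$ gives a bridgeless multigraph of radius at most $t+r$. By Lemma 1,
$$\mathrm{rc}(H')\le \mathrm{rc}(H)+b+c(t+r).$$

At least $b/2$ non-root nodes $A$ of $\mathcal T'$ have at most one child in $\mathcal T'$. For each such $A$, let $U_A$ consist of $A$ and the components of $\mathcal T-\mathcal T'$ attached to it. The sets $U_A$ are disjoint and connected.

At most two edges of $K$ leave $U_A$, whereas at least three edges of $G$ do. So $U_A$ contains a vertex at distance $t+r$ from $H$. It also meets $B_t(H)$, and therefore contains vertices at distances $t+2$, $t+5$, $t+8$ and $t+11$ from $H$. Their closed neighbourhoods are disjoint and lie in $U_A\setminus B_t(H)$. Hence $\mu(B_{t+r}(H)\setminus B_t(H))\ge2b$, which proves (1).

Since $B_r(H')\supseteq B_{t+r}(H)$, inequality (1) gives (a).

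For (b), put $\Psi(H)=\mu(B_r(H))-2\,\mathrm{rc}(H)$. Inequality (1) with $r$ in place of $t$ gives $H'\supseteq B_r(H)$ with $\Psi(H')\ge\Psi(H)-c_1$. Repeating this $t$ times gives $H''\supseteq B_t(H)$ with
$$2\Phi(H'')=\mu(B_r(H''))+\Psi(H'')\ge\mu(B_t(H))+\Psi(H)-c_1t .$$
The right side equals $\Phi_t(H)+\Phi(H)-c_1t$. ∎

### Adding many ears

A rainbow connecting colouring is *clean* if the colour of each bridge appears on no other edge. An *ear* of a multigraph $\Gamma$ is a path of length at least $2$ that meets $\Gamma$ exactly in its two ends.

A *switch* on a path consists of a subpath of length $1$ or $2$ in its interior, together with an extra vertex adjacent to both ends of that subpath. These two ends are the *poles*. Thus a switch is a triangle or a $4$-cycle. We write $x_+=\max(x,0)$.

**Lemma 4.** *Let $\Gamma$ have a clean colouring, and let $E_1,\dots,E_m$ be ears with disjoint interiors. Suppose that $E_j$ carries $s_j\le s$ vertex-disjoint switches. Suppose also that all extra vertices are distinct and lie outside $\Gamma$ and the ears.*

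*Let $I_j$ be the set of bridges of $\Gamma$ that separate the ends of $E_j$ but do not separate the ends of any $E_i$ with $i<j$. Then the union of $\Gamma$, the ears and the switches has a clean colouring with at most*
$$4s+\sum_j\Big\lceil \tfrac12\big(|E_j|-|I_j|-s_j\big)\Big\rceil_+$$
*additional colours.*

*Proof.* First contract every switch to a vertex. This turns $E_j$ into an ear $E_j'$ of length at most $|E_j|-s_j$.

If the components of $\Gamma-I_j$ are contracted, then $I_j\cup E_j'$ becomes a cycle. Colour it as in Lemma 1(b), with
$$q=\max\Big\{|I_j|,\ \big\lceil\tfrac12(|I_j|+|E_j'|)\big\rceil\Big\}.$$
Start with the edges of $I_j$, which keep their colours, and use $q-|I_j|$ new colours reserved for this ear. The sets $I_j$ are disjoint, so different ears receive disjoint sets of colours.

The colouring has the following property.

> (∗) For each $u\in E_j'$ and each component $A$ of $\Gamma-I_j$, there is an end $e$ of $E_j'$ such that $E_j'[u,e]$ is rainbow and shares no colour with any path in $\Gamma$ from $e$ to a vertex of $A$.

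Indeed, take a rainbow arc of the cycle from $u$ to $A$. It leaves the ear at an end $e$, and then uses exactly the edges of $I_j$ that separate $e$ from $A$. Every path in $\Gamma$ from $e$ to a vertex of $A$ uses the same edges of $I_j$. No edge of $\Gamma-I_j$ has a colour used on $E'_j$. This proves (∗).

We now check that all pairs are rainbow connected.

- Property (∗) handles a vertex of an ear and a vertex of $\Gamma$.
- For two vertices of $E'_j$, take a rainbow arc of its cycle. If the arc leaves the ear, complete it by a rainbow path in $\Gamma$ between the ends of the ear.
- Let $u\in E'_i$ and $v\in E'_j$ with $i<j$. Both ends of $E_i'$ lie in one component of $\Gamma-I_j$. Apply (∗) to $v$ and this component, obtaining $e_j$. Then apply (∗) to $u$ and the component of $\Gamma-I_i$ containing $e_j$, obtaining $e_i$. Join $e_i$ to $e_j$ by a rainbow path in $\Gamma$.

Each of these paths meets the interiors of at most two ears.

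Now restore the switches. In the $k$th switch of every ear, give the subpath distinct colours from $\{a_k,a_k'\}$, and give the other two edges the colours $b_k,b_k'$. These $4s$ colours are new and are shared by all ears.

For each $k$, one of our paths has to be routed through at most two switches with index $k$. Suppose one of the two routings needs at most one edge. Then the other can avoid that edge's colour, because its switch is a rainbow cycle. Otherwise both routings go from pole to pole. Then one uses the $a$-colours and the other uses the $b$-colours.

Finally, every bridge of the new multigraph is a bridge of $\Gamma$ outside $\bigcup_j I_j$, so its colour has not been reused. ∎

## 4. Joining two sets with bounded loss

**Proposition 5.** *There are absolute positive integers $R$ and $C_1$ with the following property. For any disjoint nonempty sets $S,Y\subseteq V$, there are a subgraph $\Gamma$ of $G$ and a set $W\subseteq B_R(\Gamma)\setminus(S\cup Y)$ such that:*

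*(i) $\Gamma$ has one or two vertices in $S$, each with a neighbour outside $S$, and the same holds for $Y$;*

*(ii) the multigraph $\Gamma^*$ obtained from $\Gamma$ by identifying its vertices in $S$, and separately its vertices in $Y$, is connected and satisfies $\mathrm{rc}(\Gamma^*)\le\mu(W)+C_1$.*

*Proof.* Let $\theta\ge2\sigma$ be a large absolute integer, fixed at the end. In this proof, constants implicit in $O(\cdot)$ are absolute and **do not depend on $\theta$**. Put
$$\ell_0=100\theta^2,\qquad R=\ell_0+10\theta .$$
Let $P=p_0\dots p_D$ be a shortest path from $S$ to $Y$. If $D<2\ell_0$, take $\Gamma=P$ and $W=\emptyset$. So assume $D\ge2\ell_0$.

**Step 1: zones and blocks.** The *level* of a vertex $v$ is $f(v)=\min\{d(S,v),D\}$. The levels $\sigma+1,\dots,D-\sigma-1$ are *inner*. A vertex of inner level is at distance more than $\sigma$ from $S\cup Y$.

Let $T=S\cup Y\cup V(P)$. A *zone* is the vertex set of a component of $G-B_{2r}(T)$. The *collar* of a zone $Z$ is the nonempty set $Z\cap B_\sigma(T)$. Let $J(Z)$ be the smallest interval of integers containing the levels of all its collar vertices.

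For an inner level $i$, let $X_i$ consist of the vertices of level $i$ that lie in $B_{2r}(T)$ or in a zone $Z$ with $i\in J(Z)$. We claim that
$$\mu(X_i)\ge1.\tag{2}$$
Label each zone with $i\notin J(Z)$ low or high, according as $J(Z)$ lies below or above $i$. Label every other vertex outside $X_i$ according to its own level. An edge leaving a zone starts in its collar, so no edge joins a low vertex to a high one. Thus $X_i$ separates $S$ from $Y$, proving (2).

Partition the inner levels greedily into intervals called *blocks*. Let $a$ be the least inner level not yet used. If no $J(Z)$ contains $a$, the next block is $\{a\}$. Otherwise *select* a zone $Z$ with $a\in J(Z)$ and $\max J(Z)$ as large as possible. The next block is then $[a,b]$, where
$$b=\min\{\max J(Z),\,D-\sigma-1\}.$$

By this choice, each interval $J(Z)$ contains the first level of at most one block. So it meets at most two blocks, and no zone is selected twice. Moreover, if $J(Z)$ contains a level that is not inner, then it can meet only the first block or the last two.

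**Step 2: excursions.** For a block $[a,b]$ with selected zone $Z$, let $Q$ be a shortest path in $G[Z]$ from a collar vertex of level at most $a$ to a collar vertex of level at least $b$. Let $z_0,\dots,z_m$ be the collar vertices of $Q$, in order. Then:

- $a<f(z_k)<b$ for $0<k<m$;
- $f(z_0)$ is inner, except possibly in the first block;
- $f(z_m)=b$, except possibly in the last block.

Put $h_k=\min\{b,\max\{a,f(z_0),\dots,f(z_k)\}\}$. The subpaths $E=Q[z_{k-1},z_k]$ are called *excursions*. Define
$$\mathrm{lo}(E)=h_{k-1},\qquad \mathrm{hi}(E)=h_k,\qquad \alpha(E)=h_k-h_{k-1}.$$
The values $\alpha(E)$ in this block sum to $b-a$.

Order all excursions by block, and within a block along $Q$. If $E$ precedes $E'$, then $\mathrm{hi}(E)\le\mathrm{lo}(E')$. The definitions give two facts.

- **(E1)** The first end of $E$ has level at most $\mathrm{lo}(E)$. Its second end has level at most $\mathrm{hi}(E)$, unless $E$ is the very last excursion.
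- **(E2)** If $\alpha(E)>0$, then the second end has level at least $\mathrm{hi}(E)$. In particular, $|E|\ge\alpha(E)$ always holds.

Call $E$ *long* if $|E|\ge\ell_0$. The ends of a long excursion are at distance exactly $\sigma$ from $T$, and its interior vertices are farther away. Its *core* is obtained by deleting its first $2r+1$ and last $2r+1$ vertices. Let $U_E$ be the set of vertices within distance $r$ of the core.

Every path of length at most $2r$ starting in the core stays in $Z$. Since $Q$ is a shortest path in $G[Z]$, we obtain:

- **(E3)** $U_E\subseteq Z$. Moreover, $U_E$ is disjoint from $B_r(P)$, from $B_r(Z')$ for every other zone $Z'$, and from $B_r(Q-\operatorname{int}E)$.

Call a long excursion *rich* if every $12\theta$ consecutive core vertices contain both poles of a switch whose extra vertex is outside $Q$. The core contains $8\theta$ disjoint windows of this size. Using alternate windows, we choose $4\theta$ vertex-disjoint switches on each rich excursion. Their extra vertices lie in $Z$, and they are distinct because $Q$ is shortest.

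We claim that every long excursion satisfies
$$\mu(U_E)\ge\tfrac12|E|-O(1),\quad\text{and}\quad \mu(U_E)\ge\tfrac12|E|+2\theta-O(1)\ \text{ if $E$ is not rich.}\tag{3}$$
The first bound is Lemma 2, with $g$ the distance in $G[Z]$ from $z_0$.

For the second, take a window of $12\theta$ core vertices with no switch. Each of its vertices has at least $\kappa-2$ neighbours outside $Q$, since $Q$ is induced. No two share such a neighbour: they would be at most two apart on $Q$ and would form a switch. So the window and these neighbours have weight at least $12\theta(\kappa-1)/\kappa\ge8\theta$. They occupy at most $12\theta+2$ consecutive values of $g$. Applying Lemma 2 to the remaining values on each side proves (3).

Call a long excursion *tight* if it is rich and $|E|\le\alpha(E)+\theta$. Call every other long excursion *costly*. By (E2):

- **(E4)** A tight excursion $E$ has $\alpha(E)\ge\ell_0-\theta$, and both its ends have level at least $\mathrm{lo}(E)-\theta$.

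**Step 3: the subgraph and its colouring.** For each vertex outside $T$, fix a neighbour closer to $T$. Following these choices from an end of a long excursion gives a path of length $\sigma$ to $T$. We call this path a *rung* and its last vertex a *foot*.

Let $\Gamma$ consist of $P$, all long excursions, their rungs, and the chosen switches. Only the first vertex of the first block's path can have a foot in $S$. Only the last vertex of the last block's path can have a foot in $Y$. Hence (i) holds.

In $\Gamma^*$, the path $P$ and the rungs form a tree. The foot of an end $z$ is a vertex $p_i$ with $|i-f(z)|\le\sigma$. Rungs avoid the interiors of the excursions. They also avoid the extra vertices of switches, since these are at distance at least $\sigma$ from $T$ and lie on none of the paths $Q$.

Number the tight excursions in order. By (E1), (E2) and (E4), the two rungs of a tight excursion occupy disjoint sets of levels. The same holds for rungs of two tight excursions $E,E''$ that have another tight excursion between them. Indeed, the rungs of the earlier one, $E$, have levels at most $\mathrm{hi}(E)+\sigma$. Those of $E''$ have levels at least $\mathrm{hi}(E)+\ell_0-2\theta-\sigma$.

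Give $P$ distinct colours. Then apply Lemma 4 three times with $s=4\theta$, each time listing the ears in their order.

1. Add the odd-numbered tight excursions, each extended by its two rungs.
2. Add the even-numbered tight excursions, each extended along its rungs until it first meets the current graph.
3. Add all missing rung edges with distinct new colours. They form pendant trees, so the colouring stays clean. Then add the costly excursions as ears.

We claim that the set $I$ assigned by Lemma 4 to the ear of an excursion $E$ satisfies
$$|I|\ge\alpha(E)-2\theta.\tag{4}$$
This set contains every edge of $P$ that lies between the feet of $E$ but not between the feet of any excursion added before $E$. Consider the edges $p_ip_{i+1}$ with
$$\mathrm{lo}(E)+\sigma\le i<\mathrm{hi}(E)-\theta-\sigma .$$
They lie between the feet of $E$, by (E1) and (E2). An excursion added before $E$ either precedes $E$ or is a later tight excursion. In the first case its feet have levels at most $\mathrm{lo}(E)+\sigma$, by (E1). In the second case they have levels at least $\mathrm{hi}(E)-\theta-\sigma$, by (E4). As $\theta\ge2\sigma$, this proves (4).

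The ear of a tight excursion has length at most $\alpha(E)+2\theta$ and carries $4\theta$ switches. By (4), its term in the sum in Lemma 4 is zero.

Let $E$ be costly, and put $x=|E|-\alpha(E)$. If $E$ is rich, then $x>\theta$, and its term is at most $\lceil(x-2\theta)/2\rceil_+\le(x-\theta)/2$. If $E$ is not rich, its term is at most $x/2+\theta+1$. In either case its rungs cost at most $2\sigma$ further colours. Using (3), we get
$$\mathrm{rc}(\Gamma^*)\le D+48\theta+\sum_{E\text{ costly}}\Big(\mu(U_E)-\tfrac12\alpha(E)-\tfrac12\theta+O(1)\Big).\tag{5}$$

**Step 4: the set $W$.** An excursion that is not long has an end of inner level, because $D\ge2\ell_0$. That end is within distance $\sigma$ of $P$. A path $Q$ consisting of one vertex also has inner level. Hence every selected path satisfies
$$B_r(Q)\subseteq B_{\ell_0+\theta}(\Gamma).\tag{6}$$

Call a zone $Z$ *far* if all levels in $J(Z)$ are inner and $Z\not\subseteq B_R(\Gamma)$. The collar of a far zone lies in $B_\sigma(P)$. So the zone contains a vertex at distance $\ell_0+2\theta+3j$ from $\Gamma$ for each $j=1,\dots,\theta$. These vertices are outside the collar, so their closed neighbourhoods lie in $Z$. These neighbourhoods are disjoint, and their union $V_Z$ satisfies
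$$V_Z\subseteq \big(Z\cap B_R(\Gamma)\big)\setminus B_{\ell_0+\theta}(\Gamma),\qquad\mu(V_Z)\ge\theta .\tag{7}$$

Let $p$ be the number of costly excursions and $q$ the number of far zones. Call a zone *wild* if it is far or contains a costly excursion. Call a block *loud* if it is the first block, is one of the last two, or meets $J(Z)$ for a wild zone $Z$. Call the other blocks *quiet*.

By Step 1, there are at most $2(p+q)+3$ loud blocks. Also, every zone whose interval meets a quiet block is not wild and lies in $B_R(\Gamma)$.

Let $W$ be the union of the following sets:

1. $X_i$, for each level $i$ in a quiet block;
2. $B_r(P)\cap f^{-1}([a,b])$, for each loud block $[a,b]$ with a selected zone;
3. $B_r(Q^\circ)\cap f^{-1}([a,b])$, for each such block, where $Q^\circ$ is its path $Q$ with the interiors of the costly excursions deleted;
4. $U_E$, for each costly excursion $E$;
5. $V_Z$, for each far zone $Z$.

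All these sets lie in $B_R(\Gamma)\setminus(S\cup Y)$. They are pairwise disjoint, for the following reasons.

- Sets of types 1–3 from different blocks occupy different levels, as do distinct sets of type 1.
- Types 2 and 3 are disjoint because zones are at distance more than $2r$ from $P$.
- Types 4 and 5 lie in wild zones, so they miss type 1.
- By (E3), each set of type 4 misses types 2 and 3 and the other sets of type 4.
- By (6) and (7), type 5 misses types 2–4. Distinct sets of type 5 lie in different zones.

By (2), a quiet block contributes weight at least $1$ per level. A loud block with no selected zone has only one level.

Consider any other loud block $[a,b]$, and suppose it has $k$ costly excursions. By (E1) and (E2), $Q^\circ$ attains at least $b-a-\sum\alpha(E)$ levels of the block, where the sum is over these $k$ excursions. The attained levels form at most $k+1$ intervals. By Lemma 2 with $g=f$, the block's sets of types 2 and 3 have total weight at least
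$$(b-a+1)-\tfrac12\sum\alpha(E)-O(k+1).$$

Summing all contributions gives
$$\mu(W)\ge D+\sum_{E\text{ costly}}\Big(\mu(U_E)-\tfrac12\alpha(E)\Big)+\theta q-O(p+q+1).$$
Together with (5), this yields
$$\mu(W)-\mathrm{rc}(\Gamma^*)\ge\big(\tfrac12\theta-O(1)\big)(p+q)-48\theta-O(1).$$
Fix $\theta$ so large that the coefficient of $p+q$ is nonnegative. Then (ii) holds for a suitable absolute constant $C_1\ge 2\ell_0$. ∎

## 5. Crossing the separators of small diameter

For a positive integer $L$, put
$$L'=C_1+2R+3L+6 .$$
An *$L$-pocket* is a connected set $Y\ne V$ such that any two vertices of $N(Y)$ are at distance at most $L$, and some vertex of $Y$ is at distance more than $L'$ from $N(Y)$.

**Proposition 6.** *For every $L$ there is a constant $C_2(L)$, depending only on $L$, such that some connected set $H^*$ with $\Phi(H^*)\ge-C_2(L)$ meets every $L$-pocket.*

*Proof.* For a pocket $Y$, let $Y^-=Y\cap B_{L'}(N(Y))$. For $1\le i\le L'$, the vertices of $Y$ at distance $i$ from $N(Y)$ form a separator. Hence $\mu(Y^-)\ge L'$.

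We grow a connected set $H$ from a single vertex, recording a pair $(W_j,Y_j)$ at each step. Let $S$ be the union of the current $H$ and all sets recorded so far. If every pocket meets $S$, stop. Otherwise choose an inclusion-minimal pocket $Y_j$ disjoint from $S$. Apply Proposition 5 to $S$ and $Y_j$, obtaining $\Gamma_j$ and $W_j$. We will add $\Gamma_j$ to $H$, together with at most three short paths.

Every vertex of $S$ with a neighbour outside $S$ is within distance $R+L+2$ of $H$. This is clear for vertices of $H$ and of earlier sets $W_i$. Such a vertex in an earlier $Y_i$ is adjacent to $N(Y_i)$, and so is a vertex of $\Gamma_i$. Their distance is therefore at most $L+2$.

Join the one or two vertices of $\Gamma_j$ in $S$ to $H$ by paths of length at most $R+L+2$. If $\Gamma_j$ has two vertices in $Y_j$, join them by a path of length at most $L+2$. Add these paths and $\Gamma_j$ to $H$.

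After contracting the old $H$ and these paths, we obtain a multigraph that arises from $\Gamma_j^*$ by identifying vertices and adding edges. By Lemma 1(a), $\mathrm{rc}(H)$ has increased by at most
$$2(R+L+2)+(L+2)+\mu(W_j)+C_1=\mu(W_j)+L'\le\mu(W_j)+\mu(Y_j^-).$$

All recorded sets are pairwise disjoint, so the process stops. Put $t=R+L+L'+1$. For the final $H$, all the sets $W_j$, $Y_j^-$ and $N(Y_j)$ lie in $B_t(H)$. Thus $\Phi_t(H)\ge0$. Lemma 3(a) gives a connected set $H^*\supseteq B_t(H)$ with $\Phi(H^*)\ge-c(t+r)$.

Suppose a pocket $Y$ misses $H^*$. It meets the final $S$, but misses $H$ and every $W_j$. So it meets some $Y_j$. It is connected and misses $N(Y_j)$, so $Y\subseteq Y_j$. The inclusion is proper, because $Y_j$ meets $H$. This contradicts the minimality of $Y_j$. ∎

## 6. Proof of the theorem

Define absolute constants in the following order:
$$k=4c_1+2,\qquad m=(2k+2)^{k+2},\qquad M=400m,\qquad \Lambda=3mM^{3m}+1,$$
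$$L=2+(\Lambda+2\sigma+3)\big(61m+c(\sigma+1+r)+1\big).$$

Take $H^*$ from Proposition 6. Among the connected sets containing $H^*$, choose $H_0$ maximising $\Phi$, and put $\varphi=\Phi(H_0)$. Then $\varphi\ge-C_2(L)$. By Lemma 3 and maximality, every connected set $H\supseteq H_0$ and every integer $t\ge1$ satisfy
$$\Phi_t(H)\le\varphi+c(t+r),\tag{8}$$
$$\Phi(H)+\Phi_t(H)\le2\varphi+c_1t.\tag{9}$$

### Adding ears

We construct ears $E_1,E_2,\dots$, and put $H_j=H_{j-1}\cup V(E_j)$. Each ear will have two properties.

- Its ends lie in $H_{j-1}$ and are at distance at least $\Lambda$.
- It consists of a middle path extended by $\sigma$ edges at each end. The middle path is a shortest path in a component of $G-B_{2r}(H_{j-1})$, and its interior is at distance more than $\sigma$ from $H_{j-1}$.

These properties give a weight estimate. If $F$ is a union of $p$ edge-disjoint subpaths of the ears, of total length $\ell$, then
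$$\mu\big(B_r(F)\setminus B_r(H_0)\big)\ge\ell/2-60p.\tag{10}$$
To prove this, keep from each subpath only those interior vertices that are also interior to the middle path of its ear. A subpath of length $h$ retains at least $h-2\sigma-3$ vertices. Apply Lemma 2, with $g$ the distance from the start of the middle path within its component. This gives weight at least $h/2-60$. Subpaths of the same ear use disjoint values of $g$. The vertices counted for $E_j$ lie in $B_r(H_j)\setminus B_r(H_{j-1})$. So no vertex is counted twice, and (10) follows.

Lemma 1 gives $\mathrm{rc}(H_j)\le \mathrm{rc}(H_{j-1})+\lceil|E_j|/2\rceil$. Together with (10), this yields
$$\Phi(H_j)\ge\varphi-61j.\tag{11}$$

**Claim 1.** *If $j<m$ and $B_{L'+2r}(H_j)\ne V$, then an ear $E_{j+1}$ with the two properties exists.*

*Proof.* Let $Z$ be a component of $G-B_{2r}(H_j)$ containing a vertex outside $B_{L'+2r}(H_j)$. That vertex is at distance more than $L'$ from $N(Z)$. Since $Z$ misses $H^*$, it is not a pocket. So two vertices of $N(Z)$ are at distance more than $L$.

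Consequently, the collar $Z\cap B_\sigma(H_j)$ contains vertices $x,y$ with $d(x,y)>L-2$. Let $Q$ be a shortest $x$–$y$ path in $Z$.

Suppose that successive collar vertices on $Q$ are always at distance less than $\Lambda+2\sigma$ in $G$. Considering their distances from $x$, we find at least $(L-2)/(\Lambda+2\sigma+3)$ collar vertices at pairwise distance at least $3$. Their closed neighbourhoods are disjoint and lie in $B_{\sigma+1}(H_j)\setminus B_r(H_j)$. By (11) and the choice of $L$,
$$\Phi_{\sigma+1}(H_j)>\varphi+c(\sigma+1+r),$$
contradicting (8).

So two successive collar vertices on $Q$ are at distance at least $\Lambda+2\sigma$. Take the subpath between them as the middle path, and extend it by shortest paths to $H_j$. These extensions have length $\sigma$. They are disjoint from each other and from the interior of the middle path. The resulting ear has both properties. ∎

**Claim 2.** *There is no such sequence of $m$ ears.*

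*Proof.* Suppose $E_1,\dots,E_m$ exist. Let $K$ be their union, with all vertices in $H_0$ identified to a root $o$. The root and the ends of the ears divide the ears into at most $3m$ subpaths, which we call *threads*. Every non-root end of a thread has degree at least $3$ in $K$.

For some $i\in\{0,\dots,3m\}$, no thread has length in $(M^i,M^{i+1}]$. Put $\lambda=M^i$ and $t=M\lambda$. Every thread is either *short*, of length at most $\lambda$, or *long*, of length more than $t$. The short threads have total length at most $3m\lambda<\Lambda$. In particular, each ear contains a long thread.

Form a multigraph $K'$ by contracting the short threads and regarding each long thread as one edge. We keep loops and count them twice in degrees. Then $K'$ has at least $m$ edges. It has two further properties.

*Every non-root vertex of $K'$ has degree at least $3$.* A cycle of $K$ contains the whole of the last ear from which it uses an edge, and hence contains a long thread. So the short threads form a forest. Contracting a tree whose nodes have degree at least $3$ produces a vertex of degree at least $3$.

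*Every vertex of $K'$ lies on a cycle through the root.* Build $K'$ by adding the images of the ears in order. Each image has at least one edge. If its two ends coincide at a non-root vertex, then the ends of the original ear are joined in $G$ by short threads. This is impossible, since their distance is at least $\Lambda$. So each image is a path with distinct ends or a cycle through the root. Thus $K'$ is bridgeless and has no cutvertex other than possibly the root, which gives the assertion.

By the choice of $m$, some vertex of $K'$ has degree at least $2k+2$ or is at distance at least $k+1$ in $K'$ from the root. Take a cycle $F$ through this vertex and the root. In either case, at least $2k$ ends of edges outside $F$ lie on $F$. So at least $k$ edges outside $F$ are incident with it.

Let $\ell$ be the total length of the long threads forming $F$. Let $H$ consist of $H_0$, these long threads, and all short threads contracted into vertices of $F$. This set is connected. Contracting $H_0$ and these short threads leaves a spanning cycle of length $\ell$. Hence
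$$\mathrm{rc}(H)\le \mathrm{rc}(H_0)+3m\lambda+\ell/2+1 .$$
Applying (10) to the long threads of $F$ gives
$$\Phi(H)\ge\varphi-180m-3m\lambda-1\ge\varphi-184m\lambda .$$

Now choose $k$ long threads that are outside $F$ and incident with it. From each, take a subpath of length $t$ starting in $H$. Apply (10) to these subpaths together with the long threads of $F$. There are at most $3m$ paths in total, and all counted vertices lie in $B_{t+r}(H)$. Therefore
$$\Phi_{t+r}(H)\ge\varphi+kt/2-184m\lambda .$$

Since $t\ge r$, inequality (9) now gives
$$kt/2-368m\lambda\le c_1(t+r)\le 2c_1t .$$
As $k=4c_1+2$, this says $t\le368m\lambda$. But $t=400m\lambda$, a contradiction. ∎

### Conclusion

By the two claims, $B_{L'+2r}(H_j)=V$ for some $j<m$. The multigraph $G/H_j$ is bridgeless. So Lemma 1 and (11) give
$$
\begin{aligned}
\mathrm{rc}(G)&\le \mathrm{rc}(H_j)+c(L'+2r)\\
&=\mu(B_r(H_j))-\Phi(H_j)+c(L'+2r)\\
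&\le \frac n\kappa+C_2(L)+61m+c(L'+2r).
\end{aligned}
$$
The last three terms are absolute constants. This proves the theorem. ∎
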